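\documentclass[epj,nopacs]{svjour}
\begin{document}
\title{Multiplicity fluctuations in PbPb collisions at the LHC: bounds on the interplay between soft and hard physics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{The share of hadrons coming from hard scatterings in heavy ion collisions is usually found by tuning a model. The HYDJET++ tune gives about 25\% in central PbPb collisions at 2.76 TeV per nucleon pair, for scatterings above 8.2 GeV/$c$. In this paper, an upper bound on the jet share is derived for a class of two-component models, with no reference to freeze-out or energy loss parameters. The bound allows any distribution of the collision geometry and is optimal within the class. For the estimated leading-order parton rate and jets of r.m.s. pseudorapidity width up to 0.5, the measured multiplicity fluctuations limit the share at $0.2<p_{\rm T}<2$ GeV/$c$ to $(17\pm1)$\%. Net-charge fluctuations lower the limit to $(15\pm1)$\%. For isotropic jets the limits are 22\% and 19\%. A second inequality shows that participant plus binary scaling of the multiplicity needs at least 2.5 times more hard scatterings than are expected above this threshold.}

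\titlerunning{Multiplicity fluctuations in PbPb collisions at the LHC...}
\maketitle

\section{Introduction}

Nuclear collisions at the LHC create hot QCD matter together with many energetic partons. Those with transverse momenta near 10 GeV/$c$ cannot be reconstructed as separate jets, and their hadrons merge with the bulk of the event. The size of this admixture matters whenever the bulk is interpreted in terms of a fluid.

Lokhtin et al.~\cite{Lokhtin:2012} described the first PbPb data at $\sqrt{s_{\rm NN}}=2.76$ TeV with the HYDJET++ model~\cite{Lokhtin:2008}. From the centrality dependence of the multiplicity they inferred that the hard component supplies about 25\% of the mid-rapidity hadrons in central collisions, for a threshold $p_{\rm T}^{\rm min}=8.2$ GeV/$c$. Non-thermal components have also been studied in EPOS~\cite{Werner} and in the dynamical core--corona model~\cite{Kanakubo}. In the concurrent simulation of minijets and hydrodynamics by Pablos et al.~\cite{Pablos}, the surviving partons give only 1.25\% and 0.42\% of the hadrons for thresholds of 7 and 10 GeV/$c$, while the lost energy joins the fluid. Each of these numbers belongs to one model and one choice of parameters.

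Correlations offer a different route, because clustered production increases multiplicity fluctuations (see, e.g.,~\cite{PHOBOS}). The closest earlier work is by Trainor and Kettler~\cite{Trainor}, who combined the number of correlated pairs at RHIC with the perturbative number of jets to estimate the fragment yield. They identified a fitted correlation peak with jets and factorized the pair yield. The idea of combining these two inputs is theirs.

In the present paper this idea is turned into an optimal inequality, which needs neither a decomposition of the correlation function nor factorization. We also derive an inequality that accounts for the centrality selection for an arbitrary distribution of initial states. With the ALICE data~\cite{ALICE:omega,ALICE:charge}, they give an upper limit on the jet share that applies to all tunes at once. We know of no earlier limit of this kind. All numbers below are evaluated from the formulas and published inputs; no simulation is used.

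\section{Two-component models}

Let $N$ be the number of charged hadrons in the window $|\eta|<L/2$, within given $p_{\rm T}$ cuts. Let $V$ be the number of charged hadrons in the forward detector used to select the centrality. The initial state $G$ comprises the impact parameter, the nucleon positions and any other variables that fix the medium. Its distribution is arbitrary. The class of models is defined by five assumptions, (A1)--(A5), introduced where they are needed.

\begin{itemize}
\item[(A1)] At given $G$, an event is a superposition of independent sources, soft clusters and hard scatterings, which form a Poisson process.
\end{itemize}
This is the structure of HYDJET++, apart from a small binomial correction given in subsection 2.4. Nonlinear back reaction of jets on the fluid is outside the class.

Suppose that a source adds $X$ hadrons to $N$ and $Y$ hadrons to $V$. We write $\int A\,d\lambda$ for the mean of the sum of $A$ over the sources of an event. By Campbell's theorem~\cite{Kingman}, the covariances of $N$ and $V$ at given $G$ are $\Sigma_{NN}=\int X^2d\lambda$, $\Sigma_{NV}=\int XYd\lambda$ and $\Sigma_{VV}=\int Y^2d\lambda$. With $\beta=\langle N\rangle/\langle V\rangle$ and $u=X-\beta Y$, the variance of $N-\beta V$ at given $G$ is
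\begin{equation}
S=\Sigma_{NN}-2\beta\Sigma_{NV}+\beta^2\Sigma_{VV}=\int u^2d\lambda .
\label{S}
\end{equation}
Since (\ref{S}) is linear in $\lambda=\lambda_{\rm s}+\lambda_{\rm h}$, it keeps its form after averaging over the initial states of a centrality class. We first bound $S$ from below and then show that the measured variance bounds it from above.

\subsection{Soft component}

A soft cluster is a primary hadron together with its decay products. Temperatures, chemical potentials, flow and the centrality dependence of the yield are left free.
\begin{itemize}
\item[(A2)] A soft cluster does not feed both the window and the forward detector.
\end{itemize}
In ALICE these regions are separated by at least 1.2 units of pseudorapidity. Since $XY=0$ and $X,Y$ are non-negative integers, $u^2\ge X+\beta^2Y$. Hence
\begin{equation}
\int u^2d\lambda_{\rm s}\ge N_{\rm s}+\beta^2V_{\rm s},
\label{soft}
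\end{equation}
where $N_{\rm s}$ and $V_{\rm s}$ are the mean soft yields. Only (\ref{soft}) is used below. Pairs from resonance decays inside the window increase its left-hand side.

\subsection{Hard component}

A hard scattering gives two jets, $j=1,2$, and a remainder, ${\rm r}$. A jet consists of all hadrons descending from an outgoing parton, including those from medium-induced radiation at any angle. The remainder consists of initial-state radiation and beam remnants, if the model attaches them to the scattering. The mean yields of the jets are $N_{\rm J},V_{\rm J}$ and those of the remainders are $N_{\rm r},V_{\rm r}$. The quantity to be bounded is
\begin{equation}
f=N_{\rm J}/\langle N\rangle .
\end{equation}

Expanding the square of $u=u_1+u_2+u_{\rm r}$ gives the identity
\begin{equation}
\int u^2d\lambda_{\rm h}=N_{\rm J}+N_{\rm r}+\beta^2(V_{\rm J}+V_{\rm r})+\Pi+C .
\label{hard}
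\end{equation}
Here $\Pi=\sum_j\int X_j(X_j-1)\,d\lambda_{\rm h}$ is the mean number of ordered pairs in the window that come from one jet, and
\begin{eqnarray}
C&=&2\int\left[u_1u_2+(u_1+u_2)u_{\rm r}\right]d\lambda_{\rm h}\nonumber\\
&+&\int\left[u_{\rm r}^2-X_{\rm r}-\beta^2Y_{\rm r}\right]d\lambda_{\rm h}\nonumber\\
&+&\beta\sum_j\int\left[\beta Y_j(Y_j-1)-2X_jY_j\right]d\lambda_{\rm h}.
\label{C}
\end{eqnarray}
\begin{itemize}
\item[(A3)] $C\ge0$.
\end{itemize}
Each line of (\ref{C}) is non-negative under a simple condition.
\begin{itemize}
\item Suppose that, at given $G$ and parton $p_{\rm T}$, the three parts are independent and the two jets are identically distributed. The first integrand then averages to $\bar u_1^2+2\bar u_1\bar u_{\rm r}$. This is non-negative if $\bar u_1\bar u_{\rm r}\ge0$. In particular, it is so if the remainder is absent or has the inclusive central-to-forward ratio, since then $\bar u_{\rm r}=0$.
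\item The second line is non-negative if the remainder is emitted as Poisson clusters obeying (A2), by the argument for (\ref{soft}).
\item The third line is non-negative if no single jet spans the gap between the two detectors.
\end{itemize}
The last condition is stronger than necessary. Take a flat plateau of $\nu$ partons per unit rapidity, each emitting isotropically a Poisson number of hadrons with mean $k$. In the ALICE geometry $\sum_j\int X_jY_jd\lambda_{\rm h}\approx0.11\,\nu k^2$, while $\sum_j\int Y_j(Y_j-1)d\lambda_{\rm h}>2.2\,\nu k^2$. The third line is then positive for the relevant values $\beta\ge0.18$.

To bound $\Pi$, let $n(y)\le\nu$ be the mean number of hard partons per unit rapidity. Let $x(y)$ be the mean of $X$ for a jet whose parton has rapidity $y$.
\begin{itemize}
\item[(A4)] At given $y$, the multiplicity of a jet in the window is not narrower than Poissonian: $\langle X(X-1)\rangle_y\ge x(y)^2$.
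\end{itemize}
This average includes the fluctuations of the parton momentum, the path length and the shower. The result without (A4) is also given below.

The function $h(y)=n(y)x(y)$ is the distribution of the jet hadrons in the window over the rapidity of their parent parton. Its width $s$ is defined by
\begin{equation}
\int h\,dy=N_{\rm J},\qquad \int y^2h\,dy=s^2N_{\rm J}.
\end{equation}
By (A4), $\Pi\ge\int nx^2dy\ge\nu^{-1}\int h^2dy$. For the test function $\tau(y)=\max\{0,1-y^2/(5s^2)\}$ one has
\begin{equation}
\int h\tau\,dy\ge\int h\left(1-\frac{y^2}{5s^2}\right)dy=\frac45N_{\rm J}
\end{equation}
and $\int\tau^2dy=16\sqrt5\,s/15$. The Cauchy--Schwarz inequality now gives
\begin{equation}
\Pi\ge\frac{\kappa N_{\rm J}^2}{\nu s},\qquad \kappa=\frac{3}{5\sqrt5}=0.268 .
\label{pairs}
\end{equation}
The minimization of $\int h^2dy$ at fixed variance is a classical result of Hodges and Lehmann~\cite{HL}. Adding (\ref{soft}) and (\ref{hard}), and using $\beta^2\langle V\rangle=\beta\langle N\rangle$, we obtain
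\begin{equation}
\frac{S}{\langle N\rangle}\ge1+\beta+\frac{\kappa\langle N\rangle}{\nu s}f^2 .
\label{Sbound}
\end{equation}

Fragmentation and energy loss enter (\ref{Sbound}) only through $s$. Suppose that the mean profile of a jet in $\eta-y$ does not depend on $y$ and has r.m.s. width $w$. Then $x(y)$ is the convolution of this profile with the window, and its second moment is $w^2+L^2/12$. A weight $n(y)$ that does not increase with $|y|$ can only reduce this moment, so
\begin{equation}
s^2\le w^2+L^2/12 .
\label{width}
\end{equation}
A jet that is isotropic in the frame moving with the parton along the beam has the profile $1/[2\cosh^2(\eta-y)]$, if hadron masses are neglected. Its width is $w=\pi/\sqrt{12}=0.91$.

\subsection{Centrality selection}

Experiments measure the variance of $N$ at fixed $V$, whereas $S$ refers to fixed $G$. Fixing $V$ removes part of the source fluctuations but leaves some fluctuations of the geometry. This has been studied with partial covariances~\cite{Olszewski} and in independent-source models~\cite{Zhou}. Here we need an inequality valid for any distribution of $G$.
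\begin{itemize}
\item[(A5)] At given $G$, the pair $(N,V)$ is Gaussian, with a covariance matrix common to all $G$ that contribute at a given $V$. Within the centrality class, $\langle N|V\rangle=\beta V$.
\end{itemize}
The Gaussian form is the large-multiplicity approximation used in~\cite{Das,Yousefnia}. We work to leading order in the relative width of $V$ at given $G$, which is below 4\% in central collisions. To this order, means over the class coincide with means over its initial states.

Let $\bar N(G)$ and $v(G)$ be the means of $N$ and $V$ at given $G$. Put $\beta_0=\Sigma_{NV}/\Sigma_{VV}$ and $z=\bar N-\beta_0v$. Then $N=z+\beta_0V+\epsilon$, where $\epsilon$ is independent of $G$ and $V$ and has variance $S_0=\Sigma_{NN}-\beta_0^2\Sigma_{VV}$. Therefore
\begin{equation}
{\rm Var}(N|V)=S_0+{\rm Var}(z|V).
\label{split}
\end{equation}
The distribution of $G$ at given $V$ is proportional to its unconditional distribution times $\exp[-(V-v)^2/(2\Sigma_{VV})]$. Differentiating with respect to $V$, as in Tweedie's formula~\cite{Efron}, gives
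\begin{eqnarray}
\beta=\frac{d\langle N|V\rangle}{dV}&=&\beta_0+\frac{{\rm Cov}(z,v|V)}{\Sigma_{VV}},\\
{\rm Var}(v|V)&=&(1+\delta)\,\Sigma_{VV}.
\end{eqnarray}
Here $\delta=\Sigma_{VV}\,d^2\ln P/dV^2$, and $P(V)$ is the measured distribution of $V$. By the Cauchy--Schwarz inequality,
\begin{equation}
{\rm Var}(z|V)\ge\frac{{\rm Cov}(z,v|V)^2}{{\rm Var}(v|V)}=\frac{(\beta-\beta_0)^2\Sigma_{VV}}{1+\delta}.
\end{equation}
Since $S=S_0+(\beta-\beta_0)^2\Sigma_{VV}$, equation (\ref{split}) yields
\begin{equation}
{\rm Var}(N|V)\ge\frac{S}{1+\max\{\delta,0\}} .
\label{select}
\end{equation}
In central collisions $P(V)$ is close to $1/V$ below its knee~\cite{Das}, so that $\delta\approx\Sigma_{VV}/V^2\sim10^{-3}$. At and above the knee $\delta$ is negative. The denominator in (\ref{select}) can thus be set to one: the residual geometric fluctuations restore at least the variance needed to reach $S$.

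\subsection{Bounds on the hard contribution}

Let $\omega$ be the variance of $N$ in narrow bins of $V$, averaged over the class and divided by $\langle N\rangle$. A finite bin width can only add variance. Equations (\ref{Sbound}) and (\ref{select}) therefore give the main result,
\begin{equation}
f\le\left[\frac{5\sqrt5}{3}\,\frac{\nu s}{\langle N\rangle}\,(\omega-1-\beta)\right]^{1/2}.
\label{main}
\end{equation}

No smaller bound in terms of these quantities holds throughout the class. To see this, take Poisson soft hadrons without decays, no remainders, $\bar N=\beta v$ and a flat $P(V)$. Take partons with independent rapidities on a long plateau of height $\nu$. Let each give no forward signal and a Poisson $X$ with mean proportional to $\tau(y)$. Then $C$ tends to zero as the plateau grows, and every other inequality above is an equality. A Gaussian $h(y)$ already comes within 3\% of the limit on $f$.

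Some assumptions can be relaxed at a known cost.
\begin{itemize}
\item Without (A4) one still has $\langle X(X-1)\rangle_y\ge x^2-x$, and $\omega$ in (\ref{main}) is replaced by $\omega+f$.
\item Without (A3), $\omega$ is replaced by $\omega-C/\langle N\rangle$.
\item If the number of scatterings is binomial with probability $p$ per binary collision, their variance is at least $1-p$ times the Poisson value. Here $p\approx0.035$, which raises the limit on $f$ by about 2\% of its value.
\end{itemize}

A second bound applies to the whole hard component, including the remainders, and uses only (A1). Let $\Lambda_0$ be the mean number of hard scatterings at impact parameter $b=0$, and let $f_V$ be their share of the forward signal there. Then
\begin{equation}
{\rm Var}(V|b=0)\ge\int Y^2d\lambda_{\rm h}\ge\frac{1}{\Lambda_0}\left(\int Yd\lambda_{\rm h}\right)^2 .
\end{equation}
With $\sigma_0$ the relative width of $V$ at $b=0$, this reads
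\begin{equation}
f_V\le\sigma_0\sqrt{\Lambda_0}.
\label{knee}
\end{equation}
It holds for any additive signal, such as transverse energy.

\section{Numerical results and discussion}

The bounds need the number of hard partons. Leading-order PYTHIA with nuclear parton distributions gives about 500 scatterings above 4 GeV/$c$ in central PbPb collisions at 2.76 TeV~\cite{Pablos}. The integrated cross section falls roughly as $(p_{\rm T}^{\rm min})^{-3}$. Two powers come from the partonic cross section, and about one from the parton densities and the rapidity range. This gives about 58 scatterings above 8.2 GeV/$c$ in the 0--5\% class, and $\Lambda_0\approx66$ after scaling with the nuclear overlap~\cite{ALICE:cent}. For an effective rapidity range of six units we obtain $\nu\approx20$.

This value is an estimate and is not part of the derivation. The limit (\ref{main}) varies as $\sqrt\nu$, and we also show it for $\nu=15$ and 30.

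\subsection{Jet share of the mid-rapidity multiplicity}

For the most central class, $|\eta|<0.5$ and $0.2<p_{\rm T}<2$ GeV/$c$, ALICE reports~\cite{ALICE:omega}
\begin{equation}
\langle N\rangle=1410\pm47,\qquad \omega=2.15\pm0.10 .
\end{equation}
The variance is taken in 0.5\% centrality bins of the V0 amplitude, which we treat as a count of the charged hadrons in $-3.7<\eta<-1.7$ and $2.8<\eta<5.1$. The mean density in these 4.3 units is below 1800~\cite{ALICE:eta}, so $\beta\ge0.18$. Equation (\ref{main}) becomes
\begin{equation}
f\le(0.051\pm0.003)\sqrt{\nu s}.
\label{num}
\end{equation}
The idealization of the forward detector has little effect: omitting the term $\beta$ altogether multiplies the limit by 1.09.

\begin{table}
\caption{Upper limits on the jet share $f$, in per cent, for $0.2<p_{\rm T}<2$ GeV/$c$ in the 5\% most central PbPb collisions at 2.76 TeV. The first number follows from (\ref{num}) and the number in brackets from (\ref{numQ}). Their relative experimental uncertainties are 5\% and 8\%.}
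\label{tab1}
\begin{tabular}{lccc}
\hline
$w$ & $\nu=15$ & $\nu=20$ & $\nu=30$\\
\hline
0.3 & 12.7 (10.7) & 14.6 (12.4) & 17.9 (15.2)\\
0.5 & 14.9 (12.7) & 17.2 (14.6) & 21.1 (17.9)\\
0.7 & 17.1 (14.5) & 19.7 (16.7) & 24.1 (20.5)\\
0.91 (isotropic) & 19.1 (16.3) & 22.1 (18.8) & 27.1 (23.0)\\
\hline
\end{tabular}
\end{table}

Table~\ref{tab1} lists the limits, with $s$ taken from (\ref{width}). The near-side correlation peak in central collisions has a width of about 0.7 in $\Delta\eta$ at $p_{\rm T}=1$--2 GeV/$c$~\cite{ALICE:peak}, which corresponds to $w\approx0.5$. Softer hadrons may be spread more widely, so the table extends to isotropic emission. For $\nu=20$ and $w\le0.5$ we find
\begin{equation}
f\le0.172\pm0.009 .
\end{equation}
Without (A4) this limit is 0.188, and the isotropic one is 0.247.

The estimate of~\cite{Lokhtin:2012} refers to all transverse momenta, for which $dN/d\eta=1601\pm60$~\cite{ALICE:mult}. If at least three quarters of the jet hadrons pass the $p_{\rm T}$ cuts, an overall jet share of 25\% means $f\ge0.213$. For $\nu=20$ and $w\le0.5$ this requires $\omega\ge2.66$, five standard deviations above the measurement.

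Within the class, a hard component of 25\% therefore cannot consist of such jets alone. Either the jets are much wider or more numerous, or part of the component comes from the remainders. The latter is possible in HYDJET++, where each scattering is a complete PYTHIA event. The small fragmentation yields of~\cite{Pablos} are well below all the limits.

\subsection{Net-charge fluctuations}

Part of the excess $\omega-1$ comes from balancing charges, for instance from resonance decays, and this part has been measured. It can be subtracted if (A1)--(A5) hold for positive and negative hadrons separately. This requirement is stronger. It allows independent decays and independently created neutral pairs, but excludes schemes of local charge conservation that make like-sign fluctuations sub-Poissonian.

For $Q=N_+-N_-$ one has
\begin{equation}
{\rm Var}(N|V)+{\rm Var}(Q|V)=2\sum_\pm{\rm Var}(N_\pm|V).
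\end{equation}
By charge symmetry, (\ref{Sbound}) and (\ref{select}) apply to each sign with $\langle N\rangle/2$ and $\beta/2$ in place of $\langle N\rangle$ and $\beta$. With $\omega_Q={\rm Var}(Q)/\langle N\rangle$ this gives
\begin{equation}
\frac{\kappa\langle N\rangle}{\nu s}f^2\le\omega-1-\beta-(1-\omega_Q).
\label{charge}
\end{equation}

ALICE finds $D=2.3\pm0.2$ for $L=1.6$~\cite{ALICE:charge}. Here $D$ is $4\omega_Q$ after an upward correction for global charge conservation, so $1-\omega_Q\ge1-D/4$. To pass to $L=1$, write
\begin{equation}
\frac{1-\omega_Q(L)}{L}=\int_{-1}^{1}B(Lt)\,(1-|t|)\,dt ,
\end{equation}
where $B(\Delta\eta)$ is the charge balance function. If $B$ decreases with $|\Delta\eta|$, the right-hand side decreases with $L$. Hence $1-\omega_Q(1)\ge0.425/1.6=0.27\pm0.03$. We neglect the few per cent of hadrons with $2<p_{\rm T}<5$ GeV/$c$ that enter $D$ but not $\omega$. Equation (\ref{charge}) becomes
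\begin{equation}
f\le(0.043\pm0.003)\sqrt{\nu s}.
\label{numQ}
\end{equation}

For $\nu=20$ the limit is $0.146\pm0.011$ at $w\le0.5$ and $0.188\pm0.014$ for isotropic jets. With the conversion used above, these correspond to 17\% and 22\% of all charged hadrons. An overall jet share of 25\% is thus disfavoured even for isotropic jets, although by less than two standard deviations.

\subsection{Centrality dependence of multiplicity}

In~\cite{Lokhtin:2012} the two components were separated through their different dependence on centrality, with the soft yield proportional to the number of participants $N_{\rm part}$ (see also~\cite{KN}). Inequality (\ref{knee}) tests this procedure with no assumption about jet shapes or remainders.

Das et al.~\cite{Das} reconstructed $\sigma_0$ and the mean forward signal as a function of the impact-parameter centrality $c_b$,
\begin{equation}
\bar V(c_b)=\bar V(0)\exp(-a_1c_b-a_2c_b^2-a_3c_b^3),
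\end{equation}
for $c_b$ up to 0.7, assuming Gaussian fluctuations at fixed $b$. Their values of $(a_1,a_2,a_3)$ are $(4.11,-1.9,4.4)$ for the ALICE V0 amplitude. For the forward calorimeters of ATLAS and CMS they are $(4.05,-1.5,4.1)$ and $(4.09,-1.8,4.2)$.

In the 60--65\% interval of $c_b$, the Glauber model gives $N_{\rm part}=34.3$ and $N_{\rm coll}=45.8$ binary collisions~\cite{ALICE:cent}. At $b=0$ one has $N_{\rm part}\le416$ and $N_{\rm coll}\approx1910$. The soft signal in the peripheral interval cannot exceed the total signal there. If it is proportional to $N_{\rm part}$, it follows that
\begin{equation}
f_V\ge1-R,\qquad R=\frac{416}{34.3}\,\frac{\bar V(0.625)}{\bar V(0)} .
\label{lower}
\end{equation}
If the hard signal is also proportional to $N_{\rm coll}$, then $R\ge1-f_V+\chi f_V$ with $\chi=(45.8/34.3)(416/1910)=0.29$. In that case $f_V\ge(1-R)/0.71$. Each lower limit on $f_V$ implies $\Lambda_0\ge(f_V/\sigma_0)^2$ by (\ref{knee}).

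\begin{table}
\caption{Lower limits on the hard share $f_V$ and on the number of hard scatterings $\Lambda_0$ at $b=0$, for a soft signal proportional to $N_{\rm part}$. The numbers in brackets also assume a hard signal proportional to $N_{\rm coll}$. The widths $\sigma_0$ are from~\cite{Das}.}
\label{tab2}
\begin{tabular}{lcccc}
\hline
 & $\sigma_0$ & $R$ & $f_V$ & $\Lambda_0$\\
\hline
ALICE & 3.58\% & 0.67 & 0.33 (0.47) & 85 (170)\\
ATLAS & 3.16\% & 0.64 & 0.36 (0.51) & 130 (260)\\
CMS & 3.21\% & 0.68 & 0.32 (0.45) & 97 (190)\\
\hline
\end{tabular}
\end{table}

The results are shown in table~\ref{tab2}. The uncertainty of $N_{\rm part}$ and the rounding of the $a_i$ affect the limits on $\Lambda_0$ by about 15\%. All the limits exceed the estimate $\Lambda_0\approx66$. For an arbitrary centrality dependence of the hard yield the excess is a factor of 1.3--2, which a higher parton rate could absorb. For binary scaling it is a factor of 2.5--4, and the threshold would have to be about 6 GeV/$c$ or lower.

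With the standard Glauber geometry, participant plus binary scaling is thus incompatible with a threshold of 8.2 GeV/$c$ at the leading-order rate. This statement concerns the scaling laws; the internal geometry of a particular generator may differ. The argument is independent of the evidence against such scaling from UU collisions~\cite{STAR}.

\section{Conclusions}

The share of hadrons from jets in two-component models obeying (A1)--(A5) is bounded by the measured multiplicity fluctuations through inequality (\ref{main}). Its only model inputs are the parton rate and one rapidity width. It holds for any distribution of initial states and cannot be improved within the class.

In central PbPb collisions at 2.76 TeV, for the estimated leading-order rate and $w\le0.5$, partons above 8.2 GeV/$c$ give at most $(17\pm1)$\% of the hadrons with $0.2<p_{\rm T}<2$ GeV/$c$. Net-charge data lower this to $(15\pm1)$\%. The tuned hard component of 25\% therefore cannot be attributed to such jets alone. The scaling laws used to extract it also require more hard scatterings than this threshold provides.

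These results are upper limits and do not determine the jet share. They do not bound the beam-remnant part of the hard component at mid-rapidity, and they do not exclude 25\% for nearly isotropic jets produced well above the leading-order rate. An accurate calculation of $\nu$, and a measurement of $\omega$ and $\omega_Q$ in a common acceptance, would make them more precise.

\end{document}
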